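# Determinant formulas for the solutions of the quantum Painlevé II and XXXIV equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The τ functions generated by the Bäcklund transformations of the canonically quantized Painlevé II and XXXIV equations are shown to be symmetrized determinants of explicit matrices, reduced by the quantum moment map relations of a quiver. The same formula is proved for quantized Weyl group actions attached to any graph without loops. At $\hbar=0$ it gives the Hankel determinants of Kajiwara and Masuda in a closed form that needs no recursion.

## 1. Introduction

Bäcklund transformations produce infinitely many solutions of a Painlevé equation from one, and determinant formulas are the usual means of describing them. Consider the equations $\mathrm{P_{II}}[\alpha]$ and $\mathrm{P_{XXXIV}}[\alpha]$,

$$u''=2u^3-4zu+4\left(\alpha+\tfrac12\right),\tag{1.1}$$

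$$2ww''-w'^2+4w^3-8zw^2+16\alpha^2=0,\tag{1.2}$$

which are linked by $w=-u'-u^2+2z$. Kajiwara and Masuda [1] found a determinant formula valid for every seed solution $u$. Let $\psi_0'=u\psi_0$ and $\varphi_0=w/(2\psi_0)$, and put

$$\psi_n=\psi_{n-1}'+\varphi_0\sum_{k=0}^{n-2}\psi_k\psi_{n-2-k},\qquad \rho_N=\det(\psi_{i+j-2})_{i,j=1}^N .\tag{1.3}$$

Set $\rho_0=1$, and define $\rho_{-N}$ by exchanging $\psi$ and $\varphi$. Then $(\log\rho_{N+1}/\rho_N)'$ solves $\mathrm{P_{II}}[\alpha+N]$, and $w+2(\log\rho_N)''$ solves $\mathrm{P_{XXXIV}}[\alpha+N]$.

This formula was extended to the Toda equation and to $\mathrm{P_{III}},\dots,\mathrm{P_{VI}}$ in [2], and related to the Lax pair in [3]. Determinant formulas for general Schlesinger transformations are given in [4]. Noumi and Yamada [5] constructed Bäcklund-type Weyl group actions for arbitrary root systems, and Yamada [6] obtained Jacobi–Trudi formulas for their τ functions in type $A$. All these results concern commuting variables.

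The Painlevé equations and their symmetries have canonical quantizations [7, 8]. Kuroki [9] defined the corresponding quantum τ functions and proved that they are polynomials. In the commutative type $A$ case, polynomiality is immediate from the determinant formulas. Kuroki's proof uses translation functors instead, and it gives no determinant. Retakh and Rubtsov [10] extended (1.3) to noncommuting variables by quasideterminants. These are rational expressions, corresponding to the ratios $\rho_{N+1}/\rho_N$ rather than to the τ functions. Bilinear equations for quantum τ functions are studied in [11].

Are the quantum τ functions themselves determinants? To our knowledge no such formula has been given. The purpose of this article is to prove one, for $\mathrm{P_{II}}$ and $\mathrm{P_{XXXIV}}$ and for a class of Weyl group actions realizing every symmetric generalized Cartan matrix.

Section 2 recalls the quantum equations. Section 3 introduces the general setting and the determinant. The results are stated in Section 4, where the formula of [1] is also recovered, and the key proposition is proved in Section 5. Section 6 contains a summary.

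## 2. Quantum $\mathrm{P_{II}}$ and $\mathrm{P_{XXXIV}}$ and their τ functions

Take generators $p_0,p_1,q_0,q_1$ with $[p_0,q_1]=[p_1,q_0]=\hbar$, all other pairs commuting. Put

$$f_i=p_i+q_i^2,\qquad u=q_0-q_1 .$$

Then $[f_1,u]=[u,f_0]=\hbar$ and $[f_1,f_0]=2\hbar u$. Up to signs, the quantum system of [7, 8] is the following derivation of the algebra generated by $f_0,f_1,u$:

$$u'=f_1-f_0,\qquad f_1'=uf_1+f_1u+\alpha_1,\qquad f_0'=-uf_0-f_0u+\alpha_0 .\tag{2.1}$$

The element $f_0+f_1-u^2$ is central in this algebra. With

$$\alpha_1=2\alpha,\qquad \alpha_0=-2\alpha-2,\qquad f_0+f_1-u^2=-2z,\qquad w=-2f_1,\tag{2.2}$$

the operator $u$ satisfies (1.1), and $w$ satisfies the quantum form of (1.2),

$$2w''-w'w^{-1}w'+4w^2-8zw+4(4\alpha^2-\hbar^2)w^{-1}=0 .\tag{2.3}$$

The Bäcklund transformation $s_i$ sends $\alpha_i\mapsto-\alpha_i$ and $\alpha_j\mapsto\alpha_j+2\alpha_i$ for $j\ne i$. On $p_0,p_1,q_0,q_1$ it acts as conjugation by $f_i^{\alpha_i/\hbar}$, which is defined in Section 3. In particular,

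$$s_1(u)=u+\alpha_1f_1^{-1},\qquad s_0(u)=u-\alpha_0f_0^{-1}.$$

Let $\pi$ exchange the indices $0$ and $1$. The maps $s_0,s_1,\pi$ commute with (2.1) [8], and $T=s_0\pi$ shifts $\alpha$ by $1$.

Following Kuroki [9], adjoin commuting invertible elements $\tau_0,\tau_1$. They commute with the $p_i,q_i$ and satisfy

$$\tau_i\alpha_j=(\alpha_j+\hbar\delta_{ij})\tau_i,\qquad s_i(\tau_i)=f_i\tau_j^2\tau_i^{-1},\qquad s_i(\tau_j)=\tau_j\quad(j\neq i).$$

The quantum τ functions are

$$\tau_N=T^N(\tau_0)=\Phi_N\,\tau_0^{1-N}\tau_1^N,\qquad N\in\mathbf Z .$$

They obey $s_1(\tau_N)=\tau_{-N}$ and $s_0(\tau_N)=\tau_{2-N}$. For instance,

$$\Phi_{-1}=f_1,\quad \Phi_0=\Phi_1=1,\quad \Phi_2=f_0,\quad \Phi_3=f_1f_0^2-2\alpha_0uf_0+\alpha_0(\alpha_0-\hbar).\tag{2.4}$$

Since $f_1=\tau_{-1}\tau_1\tau_0^{-2}$ and $T(f_1)=f_0$, the solutions of (2.3) and (1.1) with parameter $\alpha+N$ are

$$W_N=T^N(w)=-2\tau_{N-1}\tau_{N+1}\tau_N^{-2},\qquad U_N=T^N(u)=\frac{[W_N,W_{N+1}]}{8\hbar}.\tag{2.5}$$

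The monomials in $\tau_0,\tau_1$ cancel in (2.5), and (2.2) is imposed afterwards. It therefore suffices to find $\Phi_N$.

## 3. Quivers and symmetrized determinants

Take a finite graph without loops, with $-a_{ij}$ edges between distinct vertices $i$ and $j$, and set $a_{ii}=2$. Replace each edge by two opposite arrows $h,\bar h$ with signs $\varepsilon(h)=-\varepsilon(\bar h)=\pm1$. We use one indeterminate $\alpha_i$ for each vertex, and work over $R=K[[\hbar]]$, where $K$ is the field of rational functions in the $\alpha_i$ over $\mathbf C$.

**The Weyl group action.** Let $\mathcal F$ be a Weyl algebra over $R$ whose finitely many generators have commutators in $\mathbf C\hbar$. Central generators are allowed. Let $F_i$ be $n_i\times n_i$ matrices whose entries are complex affine-linear combinations of the generators. Assume that there are complex $n_i\times n_j$ matrices $x_h$, one for each arrow $h:j\to i$, such that

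$$[(F_i)_{kl},(F_j)_{k'l'}]=\hbar\sum_{h:j\to i}\varepsilon(h)(x_h)_{kl'}(x_{\bar h})_{k'l}.\tag{3.1}$$

The entries of a single $F_i$ then commute. We put $f_i=\det F_i$ and assume $f_i\neq0$.

For $c\in R$, define an $R$-linear automorphism $\mathrm{Ad}_i^c$ of $\mathcal F[f_i^{-1}]$ on the generators by

$$y\mapsto y+c\hbar^{-1}[f_i,y]f_i^{-1}.$$

For $c\in\hbar\mathbf Z$ this is conjugation by $f_i^{c/\hbar}$, because $[f_i,y]$ commutes with $f_i$. Identities that are polynomial in $c$, including the defining relations, follow from that case.

For an integer vector $\gamma$, adjoin $\tau^\gamma=\prod\tau_i^{\gamma_i}$ to the skew field of fractions of $\mathcal F$. It commutes with the generators, and $\tau^\gamma\alpha_j=(\alpha_j+\hbar\gamma_j)\tau^\gamma$. For any vector write $(s_i\gamma)_j=\gamma_j-a_{ij}\gamma_i$. The automorphism $s_i$ substitutes $\alpha\mapsto s_i\alpha$ in the coefficients, acts on the generators by $\mathrm{Ad}_i^{\alpha_i}$, and sends $\tau^\gamma$ to $f_i^{\gamma_i}\tau^{s_i\gamma}$. Thus

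$$s_i(F_j)=F_j+\alpha_i\sum_{h:j\to i}\varepsilon(h)\,x_{\bar h}F_i^{-1}x_h .\tag{3.2}$$

Let $d$ be a nonnegative integer vector and $r$ a word in the $s_i$. The associated quantum τ function is

$$r(\tau^d)=\Phi\,\tau^\gamma,\qquad \gamma_i=d_i-\sum_ja_{ij}v_j .\tag{3.3}$$

Here $v$ starts from $0$, and each application of $s_i$ replaces $v_i$ by $v_i+\gamma_i$. All $v_i$ are nonnegative. Indeed, they are the coefficients of the simple roots in $\Lambda-r\Lambda$, where $\Lambda$ is the dominant weight with labels $d_i$.

For $n_i=1$ this is the quantized Noumi–Yamada action with constant commutators $[f_i,f_j]$. It includes the realizations of types $A_2^{(1)},A_3^{(1)},D_4^{(1)}$ listed in [9] for quantum $\mathrm{P_{IV}},\mathrm{P_V},\mathrm{P_{VI}}$, and the $A_l^{(1)}$ systems ($l\ge2$) of [7].

Section 2 is the case of two vertices joined by two edges. In each direction we take one arrow $X$ with $\varepsilon=1$ and one arrow $Y$ with $\varepsilon=-1$, and put

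$$F_i=\begin{pmatrix}p_i&-q_i\\ q_i&1\end{pmatrix},\qquad x_X=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad x_Y=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{3.4}$$

Then (3.1) reads $[p_0,q_1]=[p_1,q_0]=\hbar$, and $\det F_i=p_i+q_i^2$.

**The determinant.** Introduce a $v_i\times v_j$ matrix $X_h$ for each $h:j\to i$, a $v_i\times d_i$ matrix $I_i$, and a $d_i\times v_i$ matrix $J_i$. Their entries generate a second Weyl algebra $\mathcal W$, completed $\hbar$-adically, whose nonzero commutators are

$$[(X_h)_{rs},(X_{\bar h})_{sr}]=\varepsilon(h)\hbar,\qquad [(I_i)_{rs},(J_i)_{sr}]=\hbar .$$

Write $\operatorname{sym}$ for Weyl (totally symmetric) ordering, and put

$$\mu_i=\operatorname{sym}\Big(\sum_{h:j\to i}\varepsilon(h)X_hX_{\bar h}+I_iJ_i\Big).$$

For $\lambda_i\in R$, let $\mathcal J$ be the left ideal generated by the entries of all the matrices $\mu_i-\lambda_i$. The group $G=\prod GL(v_i)$ acts on $\mathcal W$ by change of basis, and

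$$\mathcal A_v(\lambda)=(\mathcal W/\mathcal J)^G$$

is the quantum Hamiltonian reduction.

Our matrix acts on $\bigoplus_i\mathbf C^{n_i}\otimes\mathbf C^{v_i}$ and is

$$M_v=\bigoplus_iF_i\otimes1+\sum_hx_h\otimes X_h .\tag{3.5}$$

For a matrix $M$ of size $n$, the symmetrized determinant is

$$\operatorname{Det}M=\frac1{n!}\sum_{\sigma,\sigma'\in S_n}\operatorname{sgn}(\sigma\sigma')\,M_{\sigma(1)\sigma'(1)}\cdots M_{\sigma(n)\sigma'(n)} .$$

Since the entries of $M_v$ are affine-linear, $\operatorname{Det}M_v=\operatorname{sym}(\det M_v)$. This is a $G$-invariant element of $\mathcal F\otimes_R\mathcal W$.

The model for (3.5) is Wilson's determinant of Calogero–Moser matrices for rational KP solutions [12], extended to cyclic quivers in [13]. The idea of the proof is as follows. For commuting entries, eliminating the block at $i$ leaves a determinant that involves the arrows at $i$ only through their composites. The reflection functor [14] shifts the matrix of these composites by a scalar, and this shift is exactly (3.2). After quantization, both the $F_j$ and the $X_h$ create ordering terms. We shall see that (3.1) makes them cancel.

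## 4. Main results

For $N\in\mathbf Z$, use the data (3.4) with

$$v_0=\lfloor N^2/4\rfloor,\qquad v_1=\lfloor (N-1)^2/4\rfloor,$$

and with $d=(1,0)$ for even $N$ and $d=(0,1)$ for odd $N$. Collect the arrows into two block off-diagonal matrices $X,Y$ of size $v_0+v_1=N(N-1)/2$. Let $p,q$ be the diagonal matrices equal to $p_i,q_i$ on the block $\mathbf C^{v_i}$. Then (3.5) becomes

$$M_N=\begin{pmatrix}p+X&Y-q\\ Y+q&1\end{pmatrix}.$$

The ideal $\mathcal J$ imposes $\operatorname{sym}(XY-YX+IJ)=\lambda_i$ on $\mathbf C^{v_i}$, where we take

$$\lambda_0=-\alpha_0+\frac{\hbar(N-1)}2,\qquad \lambda_1=-\alpha_1-\frac{\hbar N}2 .$$

**Theorem 4.1.** *For every $N\in\mathbf Z$, $\Phi_N$ is the unique element of $\mathcal F$ such that*

$$\operatorname{Det}M_N\equiv\Phi_N\pmod{\mathcal F\otimes\mathcal J}.$$

*Hence the solutions (2.5) of quantum $\mathrm{P_{XXXIV}}[\alpha+N]$ and $\mathrm{P_{II}}[\alpha+N]$ are expressed through these determinants.*

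This is a case of the following theorem.

**Theorem 4.2.** *Take any data satisfying (3.1), any $d$ and any word $r$. Let $\Phi,\gamma,v$ be given by (3.3), and put $\lambda=-\alpha-\hbar\gamma/2$. Then $\mathcal A_v(\lambda)=R$, and the image of $\operatorname{Det}M_v$ in $\mathcal F\otimes\mathcal A_v(\lambda)=\mathcal F$ is $\Phi$. In particular, $\Phi$ is a polynomial in the generators of $\mathcal F$, in $\alpha$ and in $\hbar$.*

Both theorems follow from one identity, proved in Section 5.

**Proposition 4.3.** *Let $\gamma_i=d_i-\sum_ja_{ij}v_j$, and let $v'$ be obtained from $v$ by replacing $v_i$ with $v_i+\gamma_i\geq0$. If $\lambda_i$ is invertible in $R$, there is an $R$-linear isomorphism $\iota:\mathcal A_{v'}(s_i\lambda)\to\mathcal A_v(\lambda)$ with $\iota(1)=1$ and*

$$\iota(\operatorname{Det}M_{v'})=\mathrm{Ad}_i^{c}(\operatorname{Det}M_v)\,f_i^{\gamma_i},\qquad c=\lambda_i+\frac{\hbar\gamma_i}2 .\tag{4.1}$$

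*Proof of Theorems 4.1 and 4.2.* For the empty word we have $v=0$, $\mathcal W=R$ and $\Phi=\operatorname{Det}M_0=1$.

Assume Theorem 4.2 for $r$, and substitute $s_i\alpha$ for $\alpha$. Then $\mathcal A_v(\lambda)=R$ for $\lambda=-s_i\alpha-\hbar\gamma/2$, and $\operatorname{Det}M_v$ has image $\Phi(s_i\alpha)$. Here $\lambda_i=\alpha_i-\hbar\gamma_i/2$ is invertible, $c=\alpha_i$, and $s_i\lambda=-\alpha-\hbar s_i\gamma/2$. Proposition 4.3 gives $\mathcal A_{v'}(s_i\lambda)=R$ and shows that $\operatorname{Det}M_{v'}$ has image

$$\mathrm{Ad}_i^{\alpha_i}\big(\Phi(s_i\alpha)\big)f_i^{\gamma_i}=s_i(\Phi)f_i^{\gamma_i}.$$

This is the coefficient of $\tau^{s_i\gamma}$ in $s_i(\Phi\tau^\gamma)$, as required. Its coefficients remain polynomial in $\alpha$ and $\hbar$. Indeed, the leading coefficient of $f_i$ in a graded monomial order is a complex number, so exact division by $f_i$ creates no denominators.

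In Section 2, $\tau_N$ is obtained from $\tau_0$ or $\tau_1$, according to the parity of $N$, by a word in $s_0,s_1$, and $\gamma=(1-N,N)$. The stated values of $v$ follow from

$$\lfloor N^2/4\rfloor+1-N=\lfloor(N-2)^2/4\rfloor,\qquad \lfloor(N-1)^2/4\rfloor+N=\lfloor(N+1)^2/4\rfloor .$$

This proves Theorem 4.1. ∎

For example, for $N=3$ the reduced determinant is $\operatorname{sym}(f_1f_0^2+2\lambda_0uf_0)+\lambda_0^2-\hbar^2/2$ with $\lambda_0=\hbar-\alpha_0$. Reordering it gives $\Phi_3$ in (2.4).

The reduction in Theorem 4.1 can be carried out by differentiating an explicit function. Since $\Phi_{1-N}=\pi(\Phi_N)$, it suffices to take $N\ge2$. Let $i$ be the vertex with $d_i=1$, let $j$ be the other vertex, and put $\ell=\lfloor N/2\rfloor$. Then $v_i=\ell^2$ and $v_j=\ell(\ell\pm1)$, with the plus sign for odd $N$. Use the entries of the blocks $X_{ij},Y_{ij},I$ as coordinates, and set

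$$(Y_{ji})_{sr}=-\hbar\frac{\partial}{\partial(X_{ij})_{rs}},\qquad (X_{ji})_{sr}=\hbar\frac{\partial}{\partial(Y_{ij})_{rs}},\qquad J_r=-\hbar\frac{\partial}{\partial I_r}.$$

Let $(K_1,K_2)$ be Kronecker's indecomposable pair of $\ell\times(\ell\pm1)$ matrices, and let $I^\circ=\sum_{k=1}^\ell e_k\otimes e_k$.

**Corollary 4.4.** *A generic triple can be written uniquely as*

$$X_{ij}=g(1_\ell\otimes K_1)g',\qquad Y_{ij}=g(1_\ell\otimes K_2)g',\qquad I=gI^\circ,$$

*with $g\in GL(v_i)$ and $g'\in GL(v_j)$. Put*

$$\Psi=(\det g)^{e}(\det g')^{e'},\qquad e=\frac{\alpha_i}\hbar-v_i,\qquad e'=-\frac{\alpha_j}\hbar-2v_i+v_j .$$

*Then $(\operatorname{Det}M_N)\Psi=\Phi_N\Psi$.*

*Proof.* The pair $(K_1,K_2)$ has only scalar endomorphisms. Hence the stabilizer of $(1_\ell\otimes K_1,1_\ell\otimes K_2)$ is $GL(\ell)$, and only its identity element fixes $I^\circ$. Since $(v_i-v_j)^2=v_i$, the space of triples has dimension $2v_iv_j+v_i=\dim G$. The orbit is therefore open and isomorphic to $G$.

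The algebra $\mathcal W$ acts on the products of $\Psi$ with power series in $\hbar$ having rational coefficients. By the homogeneity of $\Psi$,

$$\mu_i\Psi=-\hbar\left(e+v_j+\tfrac12\right)\Psi=\lambda_i\Psi,\qquad \mu_j\Psi=\hbar(e'+v_i)\Psi=\lambda_j\Psi .$$

Thus $\mathcal J\Psi=0$, and Theorem 4.1 applies. ∎

We now recover the determinants of [1]. For $N\geq2$, consider polynomials in $\xi,\eta$ of degree at most $N-2$, with monomials of higher degree set to zero. On homogeneous polynomials of degree $k$, define

$$\sigma=(-1)^{N-k},\qquad X=\xi+c_k\partial_\eta,\qquad Y=\eta-c_k\partial_\xi,$$

where $c_0=0$ and, for $k\ge1$,

$$c_k=-\frac1{2k(k+1)}\times\begin{cases}(N+k)(N-k+2\alpha),&N-k\text{ even},\\ (N-k-1)(N+k+1+2\alpha),&N-k\text{ odd}.\end{cases}\tag{4.2}$$

**Corollary 4.5.** *For every solution $u$ of (1.1) and every $N\ge2$, the Hankel determinant (1.3) is*

$$\rho_N=\psi_0^N\det\Big(z-\tfrac12u^2+\tfrac12u'\sigma-X+Y^2-u\sigma Y\Big).$$

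*The same determinant with $(u,\alpha)$ replaced by $(-u,-\alpha-1)$ equals $\psi_0^{N-1}\rho_{1-N}$.*

*Proof.* Set $\hbar=0$. By Theorem 4.1, $\Phi_N$ is the value of $\det M_N$ at any solution of $XY-YX+IJ=-\alpha_i$ on $\mathbf C^{v_i}$.

Identify $\mathbf C^{v_0}$ and $\mathbf C^{v_1}$ with the eigenspaces $\sigma=1$ and $\sigma=-1$. In degree $k$ we have $XY-YX=(k+2)c_{k+1}-kc_k$, with $c_{N-1}=0$. For $k\geq1$ the relation thus requires

$$kc_k-(k+2)c_{k+1}=\begin{cases}\alpha_0,&N-k\text{ even},\\ \alpha_1,&N-k\text{ odd}.\end{cases}$$

The solution is linear in $\alpha_0,\alpha_1$, and under (2.2) it is (4.2). In degree $0$ the relation is met by a choice of $IJ$. Eliminating the unit block of $M_N$ gives

$$\Phi_N=\det(p+q^2+X-Y^2+u\sigma Y).$$

By (2.1) and (2.2), $p+q^2=\frac12u^2-z-\frac12u'\sigma$.

It remains to identify $\rho_N$ with $\tilde\rho_N=(-1)^{N(N-1)/2}\psi_0^N\Phi_N$. From (2.5) and (2.1) we get

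$$W_N=\frac{2\tilde\rho_{N-1}\tilde\rho_{N+1}}{\tilde\rho_N^2},\qquad (\log W_N)'=U_N-U_{N-1},\qquad U_N'=\frac{W_{N+1}-W_N}2 .$$

By induction from $N=0$, it follows that $U_N=(\log\tilde\rho_{N+1}/\tilde\rho_N)'$ and $(\log\tilde\rho_N)''=(W_N-w)/2$. Hence

$$\tilde\rho_N''\tilde\rho_N-\tilde\rho_N'^2=\tilde\rho_{N+1}\tilde\rho_{N-1}-\psi_0\varphi_0\tilde\rho_N^2,\qquad (\tilde\rho_{-1},\tilde\rho_0,\tilde\rho_1)=(\varphi_0,1,\psi_0).$$

By [2, Theorem 2.1], the Hankel determinants $\rho_N$ satisfy this recurrence with the same initial values. So $\rho_N=\tilde\rho_N$ for a generic seed. Both sides are $\psi_0^N$ times polynomials in $z,u,u',\alpha$, so the equality holds for every seed. The last assertion follows from $\Phi_{1-N}=\pi(\Phi_N)$. ∎

For $u=0$ and $\alpha=-1/2$, this expresses the Yablonskii–Vorob'ev polynomials as $\det(z-X+Y^2)$, a formula of Wilson's type [12].

## 5. Proof of the theorems

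It remains to prove Proposition 4.3. Fix $i$ and write

$$F=F_i,\qquad f=f_i,\qquad \nu=v_i,\qquad \nu'=v_i+\gamma_i,\qquad m=\nu+\nu'=d_i+\sum_{h:j\to i}v_j .$$

Place $I_i$ and the $\varepsilon(h)X_h$, for $h:j\to i$, side by side to form a $\nu\times m$ matrix $A$. Stack $J_i$ and the $X_{\bar h}$ to form an $m\times\nu$ matrix $B$. Then

$$[A_{rp},B_{qs}]=\hbar\delta_{pq}\delta_{rs},\qquad \mu_i=\operatorname{sym}(AB).$$

Put $E=\operatorname{sym}(BA)$, and let

$$\mathcal R=\big(\mathcal W/\mathcal W(\mu_i-\lambda_i)\big)^{GL(\nu)}$$

be the algebra obtained by reduction at the single vertex $i$. Primes denote the same objects for $v'$ and $\lambda'=s_i\lambda$.

**Proposition 5.1.** *If $\lambda_i$ is invertible, there is an $R$-algebra isomorphism $\iota:\mathcal R'\to\mathcal R$ with $\iota(E')=E-\lambda_i$ that fixes all generators of $\mathcal W$ other than the entries of $A,B$. It commutes with $\prod_{j\ne i}GL(v_j)$.*

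Quantum reflection isomorphisms are known [15]. Since we need this exact normalization, a proof is given in the Appendix.

For $j\neq i$, the matrices $A,B$ enter $\mu_j$ through $-\sum_{h:j\to i}E_{hh}$, where $E_{hh}$ is the diagonal block of $E$ belonging to $h$. There are $-a_{ij}$ such blocks, so $\iota(\mu_j'-\lambda_j')=\mu_j-\lambda_j$. Averaging over $GL(\nu)$ gives

$$(\mathcal W/\mathcal J)^{GL(\nu)}=\mathcal R\Big/\sum_{j\ne i}\mathcal R(\mu_j-\lambda_j).$$

Hence $\iota$ induces the isomorphism of Proposition 4.3, and it suffices to prove (4.1) in $\mathcal F[f^{-1}]\otimes\mathcal R$.

We use the Berezin integral representation of the symmetrized determinant [16],

$$\operatorname{Det}M=\int\exp(\bar\theta M\theta),$$

where the Grassmann variables commute with $\mathcal F\otimes\mathcal W$. Denote those of the block $j$ by $\theta^{j}_{kr},\bar\theta^{j}_{kr}$, with $1\le k\le n_j$ and $1\le r\le v_j$. For a column $p=(h,s)$ of $A$, with $h:j\to i$, put

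$$\zeta_{kp}=\varepsilon(h)\sum_l(x_h)_{kl}\theta^j_{ls},\qquad \bar\zeta_{pk}=\sum_l\bar\theta^j_{ls}(x_{\bar h})_{lk}.$$

For the columns of $I_i$, put $\zeta_{kp}=\bar\zeta_{pk}=0$. Then $\bar\theta M_v\theta=S+\bar P+P+Q$, where

$$\bar P=\sum\bar\zeta_{pk}B_{pr}\theta^i_{kr},\qquad P=\sum\bar\theta^i_{kr}A_{rp}\zeta_{kp},\qquad Q=\sum\bar\theta^i_{kr}F_{kl}\theta^i_{lr},$$

and $S$ collects the terms that do not involve the block $i$. Define

$$C=\zeta\bar\zeta,\qquad Z=\bar\zeta F^{-1}\zeta,\qquad L=\log(1-\hbar Z),\qquad g=\det(1-\hbar F^{-1}C).$$

The entries of $C$ and $Z$ are even and nilpotent and commute with each other, so all series below terminate. The objects $S,L,g$ are the same for $v$ and $v'$.

**Lemma 5.2.** *With $\int'$ denoting integration over the blocks $j\neq i$,*

$$\operatorname{Det}M_v=\int' e^{S}\exp\Big(\hbar^{-1}\sum_{p,q}L_{pq}E_{pq}\Big)\,g^{\nu/2}f^{\nu}.\tag{5.1}$$

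*Proof.* Relation (3.1), together with one exchange of Grassmann variables, gives

$$[F_{kl},S]=-\hbar C_{kl}.\tag{5.2}$$

Among $S,\bar P,P,Q$, the only pairs that can fail to commute are $(S,Q)$ and $(\bar P,P)$, with

$$[S,Q]=\hbar\sum\bar\theta^i_{kr}C_{kl}\theta^i_{lr},\qquad [\bar P,P]=-\hbar\sum\bar\theta^i_{kr}C_{kl}\theta^i_{lr}.$$

These commutators are central and their sum is zero. The Baker–Campbell–Hausdorff formula therefore gives

$$\exp(\bar\theta M_v\theta)=e^Se^{\bar P}e^Pe^Q .$$

In $e^{\bar P}e^Pe^Q$, every $B$ stands to the left of every $A$, and the entries of $F$ commute with everything present. Denote this ordering by colons. Inside the colons we may use the commutative Gaussian integral over $\theta^i,\bar\theta^i$, which gives

$$\int e^{\bar P}e^Pe^Q=\;:\!\exp\Big(-\sum Z_{pq}B_{pr}A_{rq}\Big)\!:\,f^\nu .$$

Represent $A_{rq}$ by $\hbar\,\partial/\partial B_{qr}$. By Taylor's formula, the ordered exponential is the substitution $B_{qr}\mapsto\sum_pB_{pr}(1-\hbar Z)_{pq}$. The operator $\exp\big(\hbar^{-1}\sum L_{pq}(BA)_{pq}\big)$ performs the same substitution, so the two are equal.

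Finally, $BA=E-\hbar\nu/2$. Moving an odd variable around the trace gives $\operatorname{tr}Z^k=-\operatorname{tr}(F^{-1}C)^k$, and hence

$$\operatorname{tr}L=-\log g .\tag{5.3}$$

These two facts give (5.1). ∎

Apply Lemma 5.2 to $v'$, and then apply $\iota$. By (5.3), replacing $E'$ with $E-\lambda_i$ produces the factor $g^{\lambda_i/\hbar}$. Since $\nu'=\nu+\gamma_i$ and $c=\lambda_i+\hbar\gamma_i/2$, we obtain

$$\iota(\operatorname{Det}M_{v'})=\int' e^{S}g^{c/\hbar}\exp\Big(\hbar^{-1}\sum L_{pq}E_{pq}\Big)g^{\nu/2}f^{\nu}\,f^{\gamma_i}.\tag{5.4}$$

On the other hand, (5.2) gives $e^{-S}Fe^S=F-\hbar C$, so $fe^Sf^{-1}=e^Sg$. Therefore

$$\mathrm{Ad}_i^c(e^S)=e^Sg^{c/\hbar}.$$

This holds first for $c\in\hbar\mathbf Z$, and then for all $c$, because both sides are polynomial in $c$. The automorphism $\mathrm{Ad}_i^c$ fixes $L$, $g$ and $f$. Comparing (5.4) with (5.1) gives (4.1), which completes the proof. ∎

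## 6. Summary and discussions

The determinant structure found in [1] survives canonical quantization. Every τ function in the Bäcklund orbit of quantum $\mathrm{P_{II}}$ and $\mathrm{P_{XXXIV}}$ is the reduction of a symmetrized determinant with affine-linear entries. The same is true for all the actions of Section 3, for all Weyl group elements and not only along one translation. For these realizations, Kuroki's polynomiality theorem follows without translation functors. It also extends to matrix variables $F_i$, whose determinants need not satisfy the Serre relations.

The price is a larger matrix. It has size $N(N-1)$, or $N(N-1)/2$ at $\hbar=0$, instead of $N$, and it contains auxiliary variables. These are removed by the moment map relations or, explicitly, by Corollary 4.4. We do not know whether an $N\times N$ Hankel form exists for $\hbar\neq0$.

We have not treated non-symmetric Cartan matrices, such as the type $C_2^{(1)}$ of $\mathrm{P_{III}}$. Nor have we treated arbitrary solutions of the Serre relations or the $q$-difference τ functions of [9].

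## Appendix. Proof of Proposition 5.1

Write $\mu=\mu_i$ and $\lambda=\lambda_i$, and let $\bar\lambda\in K^\times$ be the value of $\lambda$ at $\hbar=0$. We present $\mathcal R$ by generators and relations.

*Step 1: relations.* The entries of $E$ satisfy

$$[E_{pq},E_{p'q'}]=\hbar(\delta_{qp'}E_{pq'}-\delta_{q'p}E_{p'q}).\tag{A.1}$$

We have $AB=\mu+\hbar m/2$ and $[\mu_{rs},A_{s'q}]=-\hbar\delta_{ss'}A_{rq}$. Moving $\mu$ to the right in $(BA)^2=B(AB)A$ shows that, modulo $\mathcal W(\mu-\lambda)$,

$$(BA)^2\equiv(\lambda+\hbar m/2-\hbar\nu)BA .$$

Also $BA=E-\hbar\nu/2$ and $\operatorname{tr}E=\operatorname{tr}\mu$. Hence in $\mathcal R$,

$$\Big(E-\frac{\hbar\nu}2\Big)\Big(E-\lambda-\frac{\hbar\nu'}2\Big)=0,\qquad \operatorname{tr}E-\nu\lambda=0 .\tag{A.2}$$

*Step 2: the case $\hbar=0$.* Over any commutative $K$-algebra, a solution of $E^2=\bar\lambda E$, $\operatorname{tr}E=\nu\bar\lambda$ gives an idempotent $E/\bar\lambda$ whose image is projective of rank $\nu$. The pairs $(A,B)$ with $AB=\bar\lambda$ and $BA=E$ correspond bijectively to the bases of this image, namely the columns of $B$.

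So the scheme $\{AB=\bar\lambda\}$ is a Zariski locally trivial principal $GL(\nu)$-bundle over the scheme defined by (A.2) at $\hbar=0$. Taking invariants is exact. It follows that $\mathcal R/\hbar\mathcal R$ is the polynomial ring in the entries of $E$ and the remaining generators, modulo (A.2) at $\hbar=0$.

*Step 3: $\mathcal R$ has no $\hbar$-torsion.* Let $m_1,m_2,\dots$ be the entries of $\mu-\lambda$. The differential of $(A,B)\mapsto AB$ is surjective wherever $AB=\bar\lambda$. Hence, at $\hbar=0$, every linear relation among the $m_k$ with polynomial coefficients is a combination of the Koszul relations.

Suppose $\hbar y=\sum y_km_k$ in $\mathcal W$. Then $y_k=\sum_lb_{kl}m_l+\hbar y_k'$ with $b_{kl}=-b_{lk}$, and so

$$\hbar y=\tfrac12\sum b_{kl}[m_l,m_k]+\hbar\sum y_k'm_k .$$

Each $[m_l,m_k]$ is $\hbar$ times a linear combination of the $m$'s. Thus $y\in\mathcal W(\mu-\lambda)$.

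*Step 4: the presentation.* Let $\mathcal U$ be the $\hbar$-adically completed $R$-algebra generated by symbols $E_{pq}$ obeying (A.1), together with the generators of $\mathcal W$ other than $A,B$. The two families commute, and the second keeps its Weyl relations.

By Step 2, the natural map $\mathcal U\to\mathcal R$ is surjective modulo $\hbar$. It is therefore surjective, by successive approximation. Let $\mathcal N$ be the left ideal generated by the finitely many expressions in (A.2). By Step 1, it lies in the kernel.

Conversely, let $y$ be in the kernel. Step 2 gives $y=y_0+\hbar y_1$ with $y_0\in\mathcal N$, and Step 3 shows that $y_1$ is again in the kernel. We iterate and sum the resulting coefficients of the generators of $\mathcal N$. These sums converge $\hbar$-adically, so $y\in\mathcal N$. Therefore $\mathcal R=\mathcal U/\mathcal N$.

*Step 5: comparison.* In the same way, $\mathcal R'$ is presented by (A.1) and

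$$\Big(E'-\frac{\hbar\nu'}2\Big)\Big(E'+\lambda-\frac{\hbar\nu}2\Big)=0,\qquad \operatorname{tr}E'+\nu'\lambda=0 .$$

The substitution $E'=E-\lambda$ preserves (A.1) and turns these relations into (A.2). It commutes with $\prod_{j\neq i}GL(v_j)$, which acts on $E$ by conjugation. This proves Proposition 5.1. ∎

## References

1. K. Kajiwara and T. Masuda, A generalization of determinant formulas for the solutions of Painlevé II and XXXIV equations, *J. Phys. A* **32** (1999) 3763–3778.
2. K. Kajiwara, T. Masuda, M. Noumi, Y. Ohta and Y. Yamada, Determinant formulas for the Toda and discrete Toda equations, *Funkcial. Ekvac.* **44** (2001) 291–307.
3. N. Joshi, K. Kajiwara and M. Mazzocco, Generating function associated with the determinant formula for the solutions of the Painlevé II equation, *Astérisque* **297** (2004) 67–78.
4. M. Ishikawa, T. Mano and T. Tsuda, Determinant structure for τ-function of holonomic deformation of linear differential equations, *Commun. Math. Phys.* **363** (2018) 1081–1101.
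5. M. Noumi and Y. Yamada, Affine Weyl groups, discrete dynamical systems and Painlevé equations, *Commun. Math. Phys.* **199** (1998) 281–295; Birational Weyl group action arising from a nilpotent Poisson algebra, arXiv:math/0012028.
6. Y. Yamada, Determinant formulas for the τ-functions of the Painlevé equations of type A, arXiv:math/9808002.
7. H. Nagoya, Quantum Painlevé systems of type $A_l^{(1)}$, *Int. J. Math.* **15** (2004) 1007–1031.
8. H. Nagoya, B. Grammaticos and A. Ramani, Quantum Painlevé equations: from continuous to discrete, *SIGMA* **4** (2008) 051.
9. G. Kuroki, Regularity of quantum τ-functions generated by quantum birational Weyl group actions, arXiv:1206.3419.
10. V. Retakh and V. Rubtsov, Noncommutative Toda chains, Hankel quasideterminants and Painlevé II equation, arXiv:1007.4168.
11. G. Bonelli, A. Shchechkin and A. Tanzini, Bilinear tau forms of quantum Painlevé equations and $\mathbf C^2/\mathbf Z_2$ blowup relations in SUSY gauge theories, arXiv:2512.25051.
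12. G. Wilson, Collisions of Calogero–Moser particles and an adelic Grassmannian, *Invent. Math.* **133** (1998) 1–41.
13. O. Chalykh and A. Silantyev, KP hierarchy for the cyclic quiver, arXiv:1512.08551.
14. W. Crawley-Boevey and M. P. Holland, Noncommutative deformations of Kleinian singularities, *Duke Math. J.* **92** (1998) 605–635.
15. R. Bezrukavnikov and I. Losev, Etingof conjecture for quantized quiver varieties, arXiv:1309.1716.
16. S. Caracciolo and A. Sportiello, Noncommutative determinants, Cauchy–Binet formulae, and Capelli-type identities II, arXiv:1309.7916.
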